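\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}

\title[Sharp nonexistence of doubly periodic solutions]
{Sharp nonexistence results for small doubly periodic solutions of dispersive equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{proposition}[theorem]{Proposition}

\newenvironment{pf}{\par\noindent{\bf Proof:}}{\hfill$\blacksquare$\par\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\br}[1]{\langle #1\rangle}

\begin{document}

\begin{abstract}
Ambrose and Wright proved that a dispersive equation on the circle has no small solutions of
temporal period $T,$ for almost every $T,$ provided that its Duhamel integral satisfies a
smoothing estimate. We first prove a nonexistence theorem which requires no smoothing and holds in
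every dimension. We then find the optimal form of the result for equations of Korteweg-de Vries
type, with dispersion of any order $r>0,$ $r\neq1.$ If $s>(3-r)/2,$ the periods which admit
arbitrarily small mean-zero solutions in $H^{s}$ form a null set, of Hausdorff dimension exactly
$(r+1)/(2s+2r-2).$ If $s\leq(3-r)/2,$ they have full measure. Thus the space $H^{6}$ of the earlier
results is replaced by $H^{s}$ with $s>0$ for the Korteweg-de Vries equation and $s>-1$ for the
Kawahara equation, and neither range can be enlarged. For the Korteweg-de Vries and Benjamin-Ono
equations, we determine the least amplitude of a $T$-periodic solution, up to constants, for
every $T.$
\end{abstract}

\maketitle

\section{Introduction}

On the real line, small dispersive waves tend to spread out and decay. On a periodic interval they
cannot do so, and it is natural to ask instead which recurrent motions occur near the zero
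solution. The simplest of these are the doubly periodic solutions, those which are periodic in time
as well as in space.

Many such solutions are known. Craig and Wayne \cite{craigWayne} and Bourgain \cite{bourgainPeriodic}
constructed them by Newton iteration, and for integrable equations they can be found from Birkhoff
coordinates \cite{GKT}, \cite{kappelerPoschel}. In these constructions the temporal period generally
changes with the amplitude. If the period $T$ is prescribed, there may be no small solutions at all.
De la Llave showed this for almost every $T$ for nonlinear wave equations \cite{delaLlave}.

For dispersive equations the question was taken up by Ambrose and Wright \cite{AW-CR}, \cite{AW}.
Their main theorem \cite[Theorem 4]{AW} states that if the Duhamel integral satisfies a weak
smoothing estimate, then for almost every $T$ the nontrivial $T$-periodic solutions are bounded away
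from zero. They verified this hypothesis by a normal form. This gave nonexistence in $H^{6}$ for the
Korteweg-de Vries (KdV), fifth-order, and Kawahara equations, and in $H^{8}$ for a seventh-order
equation. They later treated sufficiently regular solutions of cubic Schr\"odinger equations
\cite{AW-NLS}. We know of no subsequent improvement of these results. They leave open whether
smoothing is needed, how weak the norm can be, and how large the set of excluded periods is.

In Section \ref{section:general} we show that smoothing is not needed. Theorem \ref{generalTheorem}
applies in every dimension, to any smooth nonlinearity which involves finitely many derivatives and
vanishes to second order. It makes no assumption of well-posedness.

Our main result is Theorem \ref{sharpTheorem}, in Section \ref{section:kdvType}. It concerns the
equations $\partial_{t}u=Au-\partial_{x}(u^{2}),$ where $A$ has a symbol $i\omega(k)$ of order
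$r>0,$ $r\neq1.$ Let $E_{s}$ be the set of periods for which there are nonzero mean-zero solutions
that are arbitrarily small in $H^{s}.$ We prove that $E_{s}$ has full measure if $s\leq(3-r)/2,$
while
$$\dim_{H}E_{s}=\frac{r+1}{2(s+r-1)}<1\qquad\text{if } s>\frac{3-r}{2}.$$
In the second case we also obtain a bound for each individual period. If $r\geq2$ and there are no
three-wave resonances, then every smooth, nonzero, mean-zero, $T$-periodic solution satisfies
$$\inf_{t}\|u(t)\|_{H^{s}}^{2}\geq c\inf_{k\geq1}k^{2s+r-2}\,\mathrm{dist}(\omega(k)T,2\pi\Z).$$
These results cover all of the examples of \cite{AW}, as we describe in Section
\ref{section:examples}. In Section \ref{section:kdv} we determine $E_{s}$ exactly for the KdV and
Benjamin-Ono equations.

To prove the lower bound, we expand the solution in a Fourier series in space and time, and
measure it in a norm whose weights are the small divisors themselves. The equation bounds the square
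of this norm by a trilinear sum, which we estimate by the method of Bourgain \cite{bourgainKdV} and
Kenig, Ponce, and Vega \cite{KPV}. The matching examples are traveling waves of high wavenumber.
To show that enough periods are attained by these waves, we use a counting argument of Fouvry and
Iwaniec \cite{fouvryIwaniec} and the mass transference principle of Beresnevich and Velani
\cite{BV}. For integer-valued symbols, the dimension of the approximation sets which arise here goes
back to Borosh and Fraenkel \cite{boroshFraenkel}.

The questions which remain open are discussed in Section \ref{section:discussion}.

\section{Nonexistence without a smoothing hypothesis}\label{section:general}

Let $f_{k}$ denote the Fourier coefficients of a function $f$ on $(\R/2\pi\Z)^{d}.$ We set
$\br{k}=\max(1,|k|)$ and $\|f\|_{H^{s}}^{2}=\sum\br{k}^{2s}|f_{k}|^{2}.$ We write $a\lesssim b$ if
$a\leq Cb,$ and $a\asymp b$ if $a\lesssim b\lesssim a.$ Consider the equation
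\begin{equation}\label{generic}
\partial_{t}u=Au+N(u),\qquad (Af)_{k}=i\omega(k)f_{k},
\end{equation}
with $\omega$ real. As in \cite{AW}, a temporal period need not be the minimal period.

Fix a set $\Lambda\subseteq\Z^{d}$ with $\inf_{\Lambda}|\omega|>0.$ For mean-zero solutions the
relevant choice is $\Lambda=\Z^{d}\setminus\{0\}.$ We define
$$\delta_{k}(T)=\mathrm{dist}(\omega(k)T,2\pi\Z),\qquad
D_{p}(T)=\sum_{k\in\Lambda}\frac{\br{k}^{-p}}{\delta_{k}(T)}.$$
We also need one-sided divisors: $\delta_{k}^{\pm}(T)$ is the number in $(0,2\pi]$ which is congruent
to $\pm\omega(k)T$ modulo $2\pi.$

If $u$ is a $T$-periodic solution of (\ref{generic}), then Duhamel's formula on $[t,t+T]$ and the
inequality $|1-e^{i\omega(k)T}|\geq\delta_{k}(T)/2$ give
\begin{equation}\label{modeBound}
|u_{k}(t)|\leq\frac{2}{\delta_{k}(T)}\int_{0}^{T}|N(u(t'))_{k}|\,dt'.
\end{equation}

\subsection{The linear estimate: nonresonant periods}

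\begin{lemma}\label{upperLemma}
Let $p>d.$ The set $\{T>0:D_{p}(T)=\infty\}$ has measure zero. If
$|\omega(k)|\lesssim\br{k}^{r}$ with $r\geq0,$ its Hausdorff dimension is at most $(d+r)/(p+r).$
\end{lemma}

\begin{pf}
Let $g_{k}=\min(1,\br{k}^{-p}/\delta_{k}).$ Outside the countable set where some $\delta_{k}$
vanishes, $D_{p}$ is finite if and only if $\sum g_{k}$ is finite. Let $0<\theta\leq1,$ and let $\mu$
be a measure on a bounded interval such that $\mu(I)\lesssim|I|^{\theta}$ for all intervals $I.$
Within this bounded interval, the set $\{\delta_{k}\leq\delta\}$ is covered by $O(|\omega(k)|)$
intervals of length $2\delta/|\omega(k)|.$ Therefore
$$\int g_{k}\,d\mu\leq\int_{0}^{1}\mu\{\delta_{k}\leq\br{k}^{-p}/y\}\,dy
\lesssim\int_{0}^{1}\min\left(1,|\omega(k)|^{1-\theta}\br{k}^{-p\theta}y^{-\theta}\right)dy.$$
For Lebesgue measure the right-hand side is $O(\br{k}^{-p}\log(2\br{k})),$ which is summable. This
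proves the first claim. If $(d+r)/(p+r)<\theta<1,$ it is $O(\br{k}^{r-(p+r)\theta}),$ which is again
summable. Thus the Borel set $\{D_{p}=\infty\}$ is null for every such $\mu,$ and Frostman's lemma
\cite[Theorem 8.8]{mattila} shows that its dimension is at most $\theta.$
\end{pf}

\subsection{The linear estimate: nearly resonant periods}

We now show that Lemma \ref{upperLemma} is sharp. In this subsection $d=1,$ and
\begin{equation}\label{asymptotics}
\omega(k)=bk^{r}+O(k^{r-2})\quad\text{as }k\to+\infty,\qquad b\neq0,\quad r>0.
\end{equation}
The numbers $\omega(k)$ need not be integers, so we give a direct proof of the next lemma. The
count in it follows \cite[Lemma 1]{fouvryIwaniec}.

\begin{lemma}\label{lowerLemma}
For almost every $T,$ we have $\liminf_{k\to\infty}k\delta_{k}(T)<\infty.$
\end{lemma}

\begin{pf}
After rescaling $T$ and changing a sign, we may assume that $\omega(k)=2\pi\omega_{k},$ where
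$\omega_{k}=k^{r}(1+O(k^{-2})).$ Let $W$ be the set of $y\in\R$ such that the conclusion holds for
$T=e^{y}.$ We first show that $W$ meets every interval $[\log a,\log2a]$ in measure at least $c,$ with
$c>0$ independent of $a.$ All indices $i,j$ below are large in terms of $a,$ and the implicit constants
do not depend on $a.$

Put $K_{j}=2^{j},$ $M_{j}=aK_{j}^{r},$ and $\Delta_{j}=(K_{j}M_{j})^{-1}.$ Let $P_{j}$ be the set of
integer pairs $(k,m)$ with $K_{j}\leq k<2K_{j}$ and $a\leq m/\omega_{k}\leq2a,$ and let
$$f_{j}(y)=\#\{(k,m)\in P_{j}:|y-\log(m/\omega_{k})|\leq\Delta_{j}\}.$$
Then $\int f_{j}\asymp1.$ If $f_{j}(y)>0$ for infinitely many $j,$ then $y\in W\cap[\log a,\log2a].$

Let $i\leq j.$ The integral $\int f_{i}f_{j}$ is at most $2\Delta_{j}$ times the number of choices of
$(k,m)\in P_{i}$ and $(k',m')\in P_{j}$ with
$$|\log(m/m')-\log(\omega_{k}/\omega_{k'})|\leq2\Delta_{i}.$$
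We sort these by $g=\gcd(m,m')$ and $h=\gcd(k,k'),$ and write $U=M_{i}M_{j},$ $V=K_{i}K_{j}.$ For given
$g$ there are $O(U/g^{2})$ pairs $(m,m').$ They have distinct ratios, and the numbers $\log(m/m')$ are
separated by $\gtrsim g^{2}/U.$ The same holds for $(k,k'),$ with $V/h^{2}$ in place of $U/g^{2}.$
Also, $\log(\omega_{k}/\omega_{k'})=r\log(k/k')+O(K_{i}^{-2}).$ Fixing either pair and counting the
other, we find that the number of choices with given $g$ and $h$ is
\begin{multline*}
\lesssim\min\left\{\frac{V}{h^{2}}\left(1+\frac{\Delta_{i}U}{g^{2}}\right),\
\frac{U}{g^{2}}\left(1+\frac{(\Delta_{i}+K_{i}^{-2})V}{h^{2}}\right)\right\}\\
\lesssim\frac{\Delta_{i}UV}{g^{2}h^{2}}+\min\left\{\frac{V}{h^{2}},\frac{K_{j}U}{K_{i}g^{2}}\right\}.
\end{multline*}
The sum of the last minimum over $g\geq1$ is $O(h^{-1}(UVK_{j}/K_{i})^{1/2}).$ Since $h\leq2K_{i}$ and
$\Delta_{i}\Delta_{j}UV=1,$ we obtain
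$$\int f_{i}f_{j}\lesssim1+i(M_{i}/M_{j})^{1/2}=1+i\,2^{-r(j-i)/2}.$$

Given a large $J,$ choose $J'$ with $1\leq\sum_{j=J}^{J'}1/j\leq2,$ and set
$F=\sum_{j=J}^{J'}f_{j}/j.$ Then $\int F\gtrsim1$ and $\int F^{2}\lesssim1.$ By the Cauchy-Schwarz
inequality, $\bigcup_{j\geq J}\{f_{j}>0\}$ has measure at least some $c>0.$ These sets are bounded and
decrease with $J,$ so the claim follows.

Finally, $W+\log n\subseteq W$ for all integers $n\geq1,$ since $\delta_{k}(nT)\leq n\delta_{k}(T).$
Let $I$ be an open interval with $|I|\leq1.$ The intervals $I-\log n$ cover a half-line. A minimal
subcover of a compact interval of length $\log2$ in this half-line has total length at most $6.$ Hence
$W$ has relative measure at least $c/6$ in some $I-\log n,$ and therefore in $I.$ By the Lebesgue density
theorem, $W$ has full measure.
\end{pf}

We will use two facts about a sequence of intervals $I_{n}$ whose lengths tend to zero. The first is
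Cassels' lemma \cite[Lemma 9]{cassels}: if $I_{n}'\subseteq I_{n}$ are intervals with
$|I_{n}'|\gtrsim|I_{n}|,$ then $\limsup I_{n}'$ and $\limsup I_{n}$ differ by a null set. The second is
the mass transference principle \cite[Theorem 2]{BV}. For $0<\theta<1,$ let $I_{n}^{\theta}$ be the
interval with the same center as $I_{n},$ whose radius is that of $I_{n}$ raised to the power $\theta.$
If $\limsup I_{n}^{\theta}$ has full measure in $\R,$ then $\limsup I_{n}$ has dimension at least
$\theta$ in every interval.

\begin{cor}\label{thetaCor}
For either sign, let
$$\Theta_{p}^{\pm}=\left\{T>0:\liminf_{k\to\infty}k^{p}\delta_{k}^{\pm}(T)=0\right\}.$$
This set is residual for every $p.$ It has full measure if $p\leq1,$ and has Hausdorff dimension at
least $(1+r)/(p+r)$ if $p>1.$
\end{cor}

\begin{pf}
We may assume that $b>0.$ Let $t_{k,m}=2\pi m/\omega(k),$ where $k$ is large and $m\in\Z$ is such that
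$|t_{k,m}|\leq k.$ For any $p'>0$ and any $K,$ the open intervals
$$I_{k,m}=\{T:0<\pm(T-t_{k,m})<k^{-p'-r}\},\qquad k\geq K,$$
have dense union. If $p'>p,$ the positive elements of $\limsup I_{k,m}$ lie in $\Theta_{p}^{\pm}.$ Thus
$\Theta_{p}^{\pm}$ is residual.

By Lemma \ref{lowerLemma}, for almost every $T\in\R$ there is an integer $C$ such that $T$ lies in
infinitely many of the intervals $|T-t_{k,m}|\leq Ck^{-1-r}.$ By Cassels' lemma we may replace these
by the intervals $0<\pm(T-t_{k,m})<\eta k^{-1-r},$ for any $\eta>0.$ Letting $\eta\to0$ along a
sequence proves the claim for $p\leq1.$

If $p>1$ and $\theta<(1+r)/(p+r),$ choose $p'>p$ with $\theta(p'+r)<1+r.$ For every $C,$ the interval
$I_{k,m}^{\theta}$ contains $\{|T-t_{k,m}|\leq Ck^{-1-r}\}$ once $k$ is large. The mass transference
principle then gives $\dim_{H}\Theta_{p}^{\pm}\geq\theta.$
\end{pf}

\subsection{The general theorem}

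We return to arbitrary $d$ and $\omega.$ The hypothesis of the following theorem concerns only the
nonlinearity, which may lose any finite number of derivatives.

\begin{theorem}\label{generalTheorem}
Assume there exist $m,\ell\geq0$ and $q,C,\eta>0$ such that
\begin{equation}\label{hypN}
|N(f)_{k}|\leq C\br{k}^{\ell}\|f\|_{H^{m}}^{1+q}\qquad
\text{whenever } k\in\Lambda \text{ and } \|f\|_{H^{m}}\leq\eta.
\end{equation}
Let $p>d$ and $s=m+(m+\ell+p)/q.$ Let $T$ satisfy $D_{p}(T)<\infty,$ as almost every $T$ does. If
$u\in C(\R;H^{s})$ is a nonzero $T$-periodic solution of (\ref{generic}) with $u_{k}=0$ for
$k\notin\Lambda,$ then
$$\sup_{t}\|u(t)\|_{H^{s}}\geq\min\left\{\eta,\ (2CTD_{p}(T))^{-1/q}\right\}.$$
\end{theorem}

\begin{pf}
Let $H=\sup_{t}\|u\|_{H^{s}}$ and $X=\sup_{t}\|u\|_{H^{-p-\ell}}>0,$ and suppose that $H\leq\eta.$ Since
$(1+q)m=-p-\ell+qs,$ interpolation gives $\|u\|_{H^{m}}^{1+q}\leq XH^{q}.$ By (\ref{modeBound}),
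$$X\leq\sup_{t}\sum_{k\in\Lambda}\br{k}^{-p-\ell}|u_{k}(t)|\leq2CTD_{p}(T)XH^{q}.$$
We divide by $X.$
\end{pf}

\begin{remark}
If $N(u)=F(u,\nabla u,\ldots,\nabla^{j}u),$ with $F$ smooth and vanishing to second order at the origin,
then (\ref{hypN}) holds with $\ell=0,$ $q=1,$ and $m>j+d/2.$ Whenever small solutions remain small in
$H^{s}$ for a time $T,$ the theorem gives a positive lower bound for $\inf_{t}\|u(t)\|_{H^{s}},$ which is
the form of the conclusion in \cite{AW}.

Under (\ref{hypN}) alone the range of $s$ is optimal. Take $d=1,$ $\omega(k)=k^{3},$ and
$N(f)=-i\|f\|_{H^{m}}^{q}|\partial_{x}|^{m+\ell}f.$ For each $k\geq1$ there is a $T$-periodic plane wave
with $\|u\|_{H^{s}}^{q}=k^{p}\delta_{k}^{+}(T)/T.$ By Corollary \ref{thetaCor}, when $p=1$ these waves
are arbitrarily small for almost every $T.$
\end{remark}

For a particular nonlinearity the same idea can give more. Here is an example, in the setting of
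\cite{AW-NLS}; no condition on the mean is imposed.

\begin{proposition}\label{nlsProp}
Let $s>d/2.$ For almost every $T$ there exists $r_{0}>0$ such that every nonzero $T$-periodic solution
$u\in C(\R;H^{s})$ of $i\partial_{t}u+\Delta u=\pm|u|^{2}u$ satisfies
$\inf_{t}\|u(t)\|_{H^{s}}\geq r_{0}.$ For $d=1$ and $s=1/2,$ this fails for almost every $T.$
\end{proposition}

\begin{pf}
Let $\Lambda=\Z^{d}\setminus\{0\},$ and fix $T$ with $D_{2s}(T)<\infty.$ Since $H^{s}$ is an algebra, it
suffices to show that $u=0$ if $H=\sup_{t}\|u\|_{H^{s}}$ is small. Write $u=u_{0}+v,$ with $u_{0}(t)$ the
mean, and put
$$a=\sup_{t}|u_{0}|,\qquad X=\sup_{t}\sum_{k\neq0}|k|^{-2s}|u_{k}|,\qquad y=(XH^{2})^{1/3}.$$
Interpolation gives $\|v\|_{H^{0}}\leq y.$ Placing the factor of lowest frequency in $\ell^{1}$ gives
$|(|v|^{2}v)_{k}|\leq3y^{3}.$ Hence all Fourier coefficients of $|u|^{2}u-|u_{0}|^{2}u_{0}$ are
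$O(a^{2}y+y^{3}).$ By (\ref{modeBound}) we have $X\lesssim a^{3}+XH^{2},$ so $X\lesssim a^{3}$ and
$y\lesssim aH^{2/3}.$ It follows that
$$i\partial_{t}u_{0}=\pm|u_{0}|^{2}u_{0}+O(a^{3}H^{2/3}).$$
In particular $u_{0}$ varies by $O(a^{3}),$ and integration over a period yields
$a^{3}\lesssim a^{3}H^{2/3}.$ Thus $a=X=0.$ The last statement follows from Corollary \ref{thetaCor},
because for each $k\geq1$ there is a $T$-periodic plane wave with
$\|u\|_{H^{1/2}}^{2}=k\delta_{k}^{\pm}(T)/T.$
\end{pf}

\section{Application to equations of KdV type}\label{section:kdvType}

From now on $d=1,$ $\Lambda=\Z\setminus\{0\},$ and the equation is
\begin{equation}\label{kdvType}
\partial_{t}u=Au-\partial_{x}(u^{2}).
\end{equation}
Unless we say otherwise, a solution is real-valued, smooth, and of mean zero. We make the following
assumption.

\medskip
\noindent{\bf(H)} The symbol $\omega$ is odd, does not vanish for $k\neq0,$ and satisfies
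(\ref{asymptotics}) with $r\neq1.$
\medskip

\noindent Given $s\in\R,$ we set
$$p=2s+r-2,\qquad s_{*}=\frac{3-r}{2},$$
so that $s>s_{*}$ if and only if $p>1.$ We fix $0<T_{1}<T_{2}$ and consider $T\in[T_{1},T_{2}].$
Constants may depend on $\omega,$ $s,$ $T_{1},$ and $T_{2},$ but not otherwise on $T.$

By a \emph{triple} we mean three nonzero integers with $k_{1}+k_{2}+k_{3}=0.$ We let $k_{*}$ and $k^{*}$
be the smallest and largest of the $|k_{i}|,$ so that $|k_{1}k_{2}k_{3}|\asymp k_{*}(k^{*})^{2}.$ We put
$$\Omega=\omega(k_{1})+\omega(k_{2})+\omega(k_{3}),$$
and call the triple \emph{resonant} if $\Omega=0.$

\begin{lemma}\label{resonanceLemma}
There are only finitely many resonant triples. For all other triples,
$|\Omega|\asymp k_{*}(k^{*})^{r-1}$ if $r>1,$ and $|\Omega|\asymp k_{*}^{r}$ if $r<1.$ In both cases,
\begin{equation}\label{OmegaLower}
|\Omega|\gtrsim|k_{1}k_{2}k_{3}|(k^{*})^{r-3}.
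\end{equation}
\end{lemma}

\begin{pf}
By oddness, $|\Omega|=|\omega(n+m)-\omega(n)-\omega(m)|,$ where $m=k_{*}\leq n$ and $n+m=k^{*}.$ It is
enough to prove the estimates for large $n.$ We have
$$|\Omega|=|b|n^{r}|\varphi(m/n)|+O(n^{r-2}+m^{r-2}),\qquad\varphi(x)=(1+x)^{r}-1-x^{r}.$$
On $(0,1],$ we have $|\varphi(x)|\asymp x$ if $r>1$ and $|\varphi(x)|\asymp x^{r}$ if $r<1.$ If $r>1,$
the error is $o(mn^{r-1})$ as $n\to\infty,$ uniformly in $m.$ If $r<1,$ the error is negligible for large
$m,$ while for each fixed $m$ we have $|\Omega|\to|\omega(m)|\neq0$ as $n\to\infty.$
\end{pf}

\subsection{Reformulation}

Let $s>s_{*}.$ We define
\begin{equation}\label{GammaDef}
\Gamma(T)=\sup_{k\geq1}\frac{k^{-p}}{\delta_{k}(T)}\quad\text{if }r\geq2,\qquad\qquad
\Gamma(T)=D_{p}(T)\quad\text{if }r<2.
\end{equation}
In either case $1/\pi\leq\Gamma(T)\leq D_{p}(T).$ In this subsection and the next we assume that
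$\Gamma(T)<\infty.$

Let $u$ be a nonzero $T$-periodic solution, and write
$$u=\sum_{\xi}\hat{u}(\xi)e^{i(\tau t+kx)},\qquad
\xi=(\tau,k)\in\tfrac{2\pi}{T}\Z\times(\Z\setminus\{0\}).$$
Let $\lambda(\xi)=\tau-\omega(k)$ and $\kappa(\xi)=|\lambda(\xi)|/|k|.$ Note that
$|\lambda(\xi)|\geq\delta_{k}(T)/T>0.$ We use the two norms
$$X^{2}=\sum_{\xi}\kappa(\xi)|\hat{u}(\xi)|^{2},\qquad
[u]_{s}^{2}=\sum_{\xi}|k|^{2s}|\hat{u}(\xi)|^{2}=\frac{1}{T}\int_{0}^{T}\|u(t)\|_{H^{s}}^{2}\,dt.$$
Both are finite and positive. Equation (\ref{kdvType}) reads $\lambda\hat{u}=-k\,\hat{u}*\hat{u}.$ Since
$u$ is real, it follows that
\begin{equation}\label{trilinear}
X^{2}\leq\sum_{\xi_{1}+\xi_{2}+\xi_{3}=0}|\hat{u}_{1}\hat{u}_{2}\hat{u}_{3}|
\leq6\sum_{\mathcal{S}}|\hat{u}_{1}\hat{u}_{2}\hat{u}_{3}|.
\end{equation}
Here a subscript $i$ denotes evaluation at $\xi_{i},$ and $\mathcal{S}$ is the set where
$$\xi_{1}+\xi_{2}+\xi_{3}=0,\qquad|\lambda_{3}|\geq\max(|\lambda_{1}|,|\lambda_{2}|),\qquad
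|k_{1}|\leq|k_{2}|.$$

We define
$$G=\kappa_{1}|k_{2}|^{2s}+\kappa_{2}|k_{1}|^{2s},\qquad
S(\xi_{3})=\sum_{(\xi_{1},\xi_{2}):\ (\xi_{1},\xi_{2},\xi_{3})\in\mathcal{S}}\frac{1}{\kappa_{3}G}.$$
By the Cauchy-Schwarz inequality,
$$\left(\sum_{\mathcal{S}}|\hat{u}_{1}\hat{u}_{2}\hat{u}_{3}|\right)^{2}
\leq\sum_{\mathcal{S}}\frac{|\hat{u}_{3}|^{2}}{G}\sum_{\mathcal{S}}G|\hat{u}_{1}\hat{u}_{2}|^{2}
\leq\left(X^{2}\sup S\right)\left(2X^{2}[u]_{s}^{2}\right).$$
When we combine this with (\ref{trilinear}), the factor $X^{4}$ cancels, leaving
\begin{equation}\label{reduction}
72\,[u]_{s}^{2}\,\sup S\geq1.
\end{equation}
The sum $S$ does not depend on the solution.

\subsection{Estimates}

\begin{lemma}\label{SLemma}
If there are no resonant triples, then $\sup S\lesssim\Gamma(T).$ In general,
$\sup S\lesssim\Gamma(T)^{2}.$
\end{lemma}

\begin{pf}
Fix $\xi_{3}.$ A term of $S(\xi_{3})$ is determined by $(\tau_{1},k_{1}).$ Each of the finitely many
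resonant triples contributes $\lesssim\sum_{\tau_{1}}|\lambda_{1}|^{-2}\lesssim\Gamma(T)^{2}.$ It remains
to show that the nonresonant triples contribute $O(\Gamma(T)).$

Since $\lambda_{1}+\lambda_{2}+\lambda_{3}=-\Omega,$ we have $|\lambda_{3}|\geq|\Omega|/3.$ Also
$k^{*}\asymp|k_{2}|,$ so (\ref{OmegaLower}) gives $|k_{1}k_{3}|\lesssim|\Omega||k_{2}|^{2-r}.$ Keeping
only the first term of $G,$ or only the second, we find
\begin{align}
\frac{1}{\kappa_{3}G}&\leq\frac{|k_{1}k_{3}||k_{2}|^{-2s}}{|\lambda_{1}\lambda_{3}|}
\lesssim\frac{|\Omega|}{|\lambda_{3}|}\,\frac{|k_{2}|^{-p}}{|\lambda_{1}|},\label{first}\\
\frac{1}{\kappa_{3}G}&\leq\frac{|k_{2}k_{3}||k_{1}|^{-2s}}{|\lambda_{2}\lambda_{3}|}
\lesssim\left|\frac{k_{2}}{k_{1}}\right|^{3-r}\frac{|k_{1}|^{-p}}{|\lambda_{2}|}.\label{second}
\end{align}

Consider the terms with $|\lambda_{1}|\geq\pi/T.$ For fixed $k_{1},$ the values of $\lambda_{1}$ are
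spaced by $2\pi/T$ and satisfy $|\lambda_{1}|\leq|\lambda_{3}|.$ By (\ref{first}), the sum over
$\tau_{1}$ is
$$\lesssim|k_{2}|^{-p}\frac{|\Omega|}{|\lambda_{3}|}\log(2+|\lambda_{3}|)
\lesssim|k_{2}|^{-p}\log(2+|\Omega|)\lesssim|k_{2}|^{-p}\log(2|k_{2}|).$$
As $p>1,$ these terms contribute $O(1)$ in total.

For each $k_{1},$ at most one term remains. By (\ref{first}), it is
\begin{equation}\label{oneTerm}
\lesssim|k_{1}|^{-p}/\delta_{k_{1}}(T).
\end{equation}
Summing over $k_{1}$ gives $O(D_{p}(T)),$ which proves the lemma when $r<2.$

Now let $r\geq2.$ By (\ref{second}), the remaining terms with $|\lambda_{2}|\geq|k_{2}/k_{1}|$ contribute
$\lesssim\sum|k_{1}|^{-p}\lesssim1.$ The others satisfy
\begin{equation}\label{badTerms}
|\Omega+\lambda_{3}|=|\lambda_{1}+\lambda_{2}|\lesssim|k_{2}/k_{1}|\leq1+|k_{2}|-|k_{1}|.
\end{equation}
In view of (\ref{oneTerm}), it suffices to show that (\ref{badTerms}) holds for only $O(1)$ values of
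$k_{1}.$

Changing all signs if necessary, let $k_{3}=-n<0.$ Then $k_{1}\leq n/2$ and $k_{2}=n-k_{1}.$ For real
$x\leq n/2,$ put
$$g(x)=x|x|^{r-1}+(n-x)^{r},\qquad e(x)=n-x-|x|.$$
Then $\Omega=bg(k_{1})+\omega(k_{3})+O(k_{2}^{r-2}),$ and
$$-g'(x)=r\left((n-x)^{r-1}-|x|^{r-1}\right)\geq(n-x)^{r-2}e(x).$$
Suppose that (\ref{badTerms}) holds both for $k_{1}=j$ and for $k_{1}=j+L,$ with $L\geq1.$ The functions
$n-x$ and $e(x)$ are nonnegative, nonincreasing, and concave on $x\leq n/2.$ On $[j,j+L/2],$ each is
therefore at least half of its value at $j.$ Hence
$$L(n-j)^{r-2}e(j)\lesssim g(j)-g(j+L)\lesssim(n-j)^{r-2}+e(j).$$
Both $(n-j)^{r-2}$ and $e(j)$ are at least one, so $L\lesssim1.$
\end{pf}

\subsection{A priori bounds}

So far we have a lower bound for a time average. The next proposition converts it into a lower bound at
every time. For the standard symbols, bounds of this kind are part of the well-posedness theory
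\cite{bourgainKdV}, \cite{hirayama}, \cite{kato}, \cite{molinetVento}, \cite{yan}. We include a proof in
order to cover all symbols satisfying {\bf(H)}. It uses a modified energy as in \cite{CKSTT} when
$s\geq0,$ and a modified Bourgain space, in the spirit of \cite{kato}, when $s<0.$

\begin{proposition}\label{aprioriProp}
Let $s>s_{*},$ and assume that $r\geq2$ or $s>3/2.$ There exists $\eta>0$ such that every solution on
$[0,T_{2}]$ with $\|u(0)\|_{H^{s}}\leq\eta$ satisfies
$\sup_{t}\|u(t)\|_{H^{s}}\lesssim\|u(0)\|_{H^{s}}.$
\end{proposition}

\begin{pf}
\emph{The case $s\geq0.$} Let $E=\|u\|_{H^{s}}^{2}.$ Summing over all triples, we have
$$\frac{dE}{dt}=\frac{2i}{3}\sum\psi\,u_{k_{1}}u_{k_{2}}u_{k_{3}},\qquad
\psi=\sum_{j=1}^{3}k_{j}|k_{j}|^{2s}.$$
The mean value theorem gives $|\psi|\lesssim k_{*}(k^{*})^{2s}.$ If $s>3/2,$ it follows that
$|dE/dt|\lesssim E^{3/2},$ which is enough.

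For $r\geq2,$ let $E_{3}=-\frac{2}{3}\sum_{\Omega\neq0}(\psi/\Omega)u_{k_{1}}u_{k_{2}}u_{k_{3}}.$ By Lemma
\ref{resonanceLemma}, $|\psi/\Omega|\lesssim(k^{*})^{2s+1-r}.$ Since $p>1,$ we also have
\begin{equation}\label{ellOne}
\sum|k|^{1-r/2}|u_{k}|\lesssim\|u\|_{H^{s}}.
\end{equation}
Thus $|E_{3}|\lesssim E^{3/2}.$ Furthermore,
$$\frac{d}{dt}(E+E_{3})=\frac{2i}{3}\sum_{\Omega=0}\psi\,u_{k_{1}}u_{k_{2}}u_{k_{3}}
+2i\sum_{\Omega\neq0}\frac{\psi k_{3}}{\Omega}u_{k_{1}}u_{k_{2}}
\sum_{j_{1}+j_{2}=k_{3}}u_{j_{1}}u_{j_{2}}.$$
The first sum is finite, and is $O(E^{3/2}).$ In the second, let $n_{1}\geq\cdots\geq n_{4}$ be the numbers
$|k_{1}|,|k_{2}|,|j_{1}|,|j_{2}|$ in order. Then $n_{3}\leq k^{*}\lesssim n_{1}\asymp n_{2},$ so
$$|\psi k_{3}/\Omega|\lesssim(k^{*})^{2s+2-r}\lesssim(n_{1}n_{2})^{s}(n_{3}n_{4})^{1-r/2}.$$
Using the Cauchy-Schwarz inequality for the two high frequencies and (\ref{ellOne}) for the two low
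ones, we bound the second sum by $O(E^{2}).$ As long as $E$ is small, then, $E+E_{3}$ is comparable to
$E$ and has derivative $O(E^{3/2}).$ A continuity argument finishes this case.

\emph{The case $s<0$: a weight.} Here $r>3.$ For $k\neq0$ and $\lambda\in\R,$ define
$\phi=\phi(k,\lambda)\geq0$ and $\mu=\mu(k,\lambda)$ by
$$|\lambda|=|k|\,\phi\,(k^{2}+\phi)^{(r-3)/2},\qquad\mu=\min(|k|,\phi/|k|).$$
Both are nondecreasing in $|\lambda|,$ and they at most double when $\lambda$ is doubled. For a
nonresonant triple, Lemma \ref{resonanceLemma} and the relation
$k_{3}^{2}+|k_{1}k_{2}|\asymp(k^{*})^{2}$ give
\begin{equation}\label{phiOmega}
\phi(k_{3},\Omega)\asymp|k_{1}k_{2}|,\qquad\mu(k_{3},\Omega)\asymp k_{*},
\end{equation}
and likewise with the indices permuted. Choose $c_{0}>0$ such that
$|\Omega|\geq4c_{0}(k^{*})^{r-1}$ for all nonresonant triples. We call $(k,\lambda)$ \emph{far} if
$|\lambda|\geq c_{0}|k|^{r-1},$ and we set
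$$w(k,\lambda)=\frac{|\lambda|}{|k|}\phi^{s}\mu^{-p/2}\quad\text{at far points},\qquad
w(k,\lambda)=|k|^{s}\quad\text{elsewhere}.$$
At far points $\phi\gtrsim|k|$ and $1\lesssim\mu\leq\phi^{1/2},$ so that
\begin{equation}\label{wFar}
w\geq\phi^{(r-1)/2+s-p/4}=\phi^{(p+2)/4}.
\end{equation}
At all points, we consequently have
\begin{equation}\label{wAll}
|k|^{s}\lesssim w(k,\lambda)\lesssim|k|^{s}\br{\lambda}.
\end{equation}

Let $(k_{1},k_{2},-k)$ be a triple, let $\lambda=\lambda_{1}+\lambda_{2}+\Omega,$ and write
$w_{i}=w(k_{i},\lambda_{i}).$ We claim that
\begin{equation}\label{weightClaim}
\frac{|k|\,w(k,\lambda)}{\br{\lambda}}\lesssim k_{*}^{-p/2}w_{1}w_{2}.
\end{equation}
For the finitely many resonant triples this follows from (\ref{wAll}), so let $\Omega\neq0.$ If
$|\lambda|\geq|\Omega|/2,$ then $(k,\lambda)$ is far. Since $s<0,$ (\ref{phiOmega}) bounds the left-hand
side by $\phi^{s}\mu^{-p/2}\lesssim|k_{1}k_{2}|^{s}k_{*}^{-p/2},$ and (\ref{weightClaim}) follows.

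Suppose instead that $|\lambda|<|\Omega|/2.$ By (\ref{wAll}), it is enough to show that
$w_{1}w_{2}\gtrsim|k|^{1+s}k_{*}^{p/2}.$ We may assume that $|\lambda_{1}|\geq|\lambda_{2}|,$ so that
$|\lambda_{1}|\geq|\Omega|/4$ and $(k_{1},\lambda_{1})$ is far. If $|\lambda_{1}|\leq2|\Omega|,$ then
(\ref{phiOmega}) gives
$$w_{1}w_{2}\gtrsim|kk_{2}|^{1+s}(k^{*})^{r-3}k_{*}^{-p/2}|k_{2}|^{s}
\geq|k|^{1+s}|k_{2}|^{p}k_{*}^{-p/2}\geq|k|^{1+s}k_{*}^{p/2}.$$
If $|\lambda_{1}|>2|\Omega|,$ then $|\lambda_{2}|\geq|\Omega|/2,$ and both points are far. By
(\ref{phiOmega}) and (\ref{wFar}),
$$w_{1}w_{2}\gtrsim(k^{2}|k_{1}k_{2}|)^{(p+2)/4}\geq(|k|k_{*})^{1+p/2}.$$
This proves (\ref{weightClaim}).

\emph{The case $s<0$: the iteration.} For mean-zero $v,$ write
$v_{k}(t)=\int e^{i(\omega(k)+\lambda)t}\tilde{v}_{k}(\lambda)\,d\lambda,$ and define a Banach space $Y$
by the norm
$$\|v\|_{Y}^{2}=\sum_{k\neq0}\left(\int w(k,\lambda)|\tilde{v}_{k}(\lambda)|\,d\lambda\right)^{2}.$$
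Fix a real $\chi\in C_{c}^{\infty}(\R)$ equal to one on $[0,T_{2}].$ By (\ref{wAll}),
$\sup_{t}\|v\|_{H^{s}}\lesssim\|v\|_{Y}$ and $\|\chi e^{tA}f\|_{Y}\lesssim\|f\|_{H^{s}}.$ Let
$$(\mathcal{I}F)_{k}(t)=e^{i\omega(k)t}\left(
\int_{|\lambda|\geq1}\frac{e^{i\lambda t}-\chi(t)}{i\lambda}\tilde{F}_{k}\,d\lambda
+\int_{|\lambda|<1}\chi(t)\frac{e^{i\lambda t}-1}{i\lambda}\tilde{F}_{k}\,d\lambda\right).$$
On $[0,T_{2}]$ this is the Duhamel integral of $F,$ and
$$|\widetilde{(\mathcal{I}F)}_{k}(\lambda)|\lesssim\frac{|\tilde{F}_{k}(\lambda)|}{\br{\lambda}}
+\br{\lambda}^{-3}\int\frac{|\tilde{F}_{k}(\lambda')|}{\br{\lambda'}}\,d\lambda'.$$
By (\ref{wAll}), it follows that
$\int w|\widetilde{(\mathcal{I}F)}_{k}|\,d\lambda\lesssim\int w\br{\lambda}^{-1}|\tilde{F}_{k}|\,d\lambda.$
We apply this to $F=\partial_{x}(vz)$ and use (\ref{weightClaim}). Since
$k_{*}^{-p/2}\leq|k|^{-p/2}+|k_{1}|^{-p/2}+|k_{2}|^{-p/2}$ and $p>1,$ the Cauchy-Schwarz and Young
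inequalities give
$$\|\mathcal{I}\partial_{x}(vz)\|_{Y}\lesssim\|v\|_{Y}\|z\|_{Y}.$$

For small $\eta,$ the Picard iterates for $v=\chi e^{tA}u(0)-\mathcal{I}\partial_{x}(v^{2})$ therefore
converge in $Y$ to a real function $v$ with $\|v\|_{Y}\lesssim\|u(0)\|_{H^{s}}.$ With $\sigma=2-s,$ the
inequality $|k|^{\sigma}\lesssim|k_{1}|^{\sigma}+|k_{2}|^{\sigma}$ shows in the same way that
$$\||\partial_{x}|^{\sigma}\mathcal{I}\partial_{x}(z^{2})\|_{Y}\lesssim\|z\|_{Y}\||\partial_{x}|^{\sigma}z\|_{Y}.$$
Since $u(0)$ is smooth, after decreasing $\eta$ the iterates are also bounded in this stronger norm. Hence
$v\in C(\R;H^{2}),$ and $v$ solves (\ref{kdvType}) on $[0,T_{2}].$ Finally,
$$\frac{d}{dt}\|u-v\|_{L^{2}}^{2}\lesssim\|\partial_{x}(u+v)\|_{L^{\infty}}\|u-v\|_{L^{2}}^{2},$$
so $u=v$ on $[0,T_{2}].$
\end{pf}

\subsection{Traveling waves}

Our small solutions are the classical Stokes waves, which we need uniformly in the wavenumber. For the
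rest of this section, $\pm$ denotes the sign of $b(r-1).$

\begin{lemma}\label{stokesLemma}
Let $s\in\R.$ There exists an integer $k_{0}$ such that for all $k\geq k_{0}$ and $T\in[T_{1},T_{2}],$
there is a real-analytic $T$-periodic solution $u=U(kx+\nu t),$ with $U$ of period $2\pi,$ such that
$$\|u(t)\|_{H^{s}}^{2}\asymp k^{p}\delta_{k}^{\pm}(T)\qquad\text{for all }t.$$
\end{lemma}

\begin{pf}
For small $a>0,$ we look for a solution with
$$U(y)=\frac{\omega(k)}{k}\left(2a\cos y+a^{2}Z(y)\right),\qquad\nu=\omega(k)(1-a^{2}\zeta),$$
where $Z$ is real and even, and $Z_{n}=0$ for $|n|\leq1.$ Equation (\ref{kdvType}) is equivalent to
\begin{equation}\label{stokesSystem}
\zeta=2Z_{2}+a(Z^{2})_{1},\qquad
Z_{n}=\frac{\left((2\cos y+aZ)^{2}\right)_{n}}{\beta_{n}+a^{2}\zeta}\quad(|n|\geq2),
\end{equation}
where, uniformly in $n,$
$$\beta_{n}=\frac{\omega(nk)}{n\omega(k)}-1=|n|^{r-1}(1+O(k^{-2}))-1.$$
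Since $r\neq1,$ we have $|\beta_{n}|\gtrsim1$ for $|n|\geq2$ and large $k.$

We substitute the first equation of (\ref{stokesSystem}) into the second, and use the algebra norm
$\sum e^{|n|}|Z_{n}|.$ There is $a_{0}>0,$ independent of large $k,$ such that for $a\leq a_{0}$ the
resulting map is a contraction of a fixed ball into itself. Its fixed point is continuous in $a,$ and
$\zeta=2/\beta_{2}+O(a).$ As $\beta_{2}\to2^{r-1}-1,$ after decreasing $a_{0}$ we have
$$\pm(\omega(k)-\nu)\asymp k^{r}a^{2},\qquad\|u(t)\|_{H^{s}}^{2}\asymp k^{2s+2r-2}a^{2}=k^{p+r}a^{2}.$$
For $k\geq k_{0},$ with $k_{0}$ large, the intermediate value theorem gives $a\in(0,a_{0})$ such that
$\pm(\omega(k)-\nu)=\delta_{k}^{\pm}(T)/T.$ Then $\nu T\in2\pi\Z.$
\end{pf}

\subsection{The sharp theorem}

Let $\rho_{s}(T)$ be the infimum of the time-averaged norm $[u]_{s}$ over all nonzero $T$-periodic
solutions of (\ref{kdvType}), and let
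$$E_{s}=\{T>0:\rho_{s}(T)=0\}.$$

\begin{theorem}\label{sharpTheorem}
Assume {\bf(H)}. Let $s\in\R$ and $p=2s+r-2.$
\begin{enumerate}
\item[(a)] If $s>(3-r)/2,$ then $E_{s}$ is a residual set of measure zero, and
$$\dim_{H}E_{s}=\frac{r+1}{2(s+r-1)}.$$
\item[(b)] If $s\leq(3-r)/2,$ then $E_{s}$ has full measure. Indeed, for almost every $T$ there are
nonzero, real-analytic, $T$-periodic solutions with $\sup_{t}\|u(t)\|_{H^{s}}$ arbitrarily small.
\item[(c)] Let $s>(3-r)/2,$ and let $\Gamma$ be given by (\ref{GammaDef}). If there are no resonant
triples, then for every $T\in[T_{1},T_{2}],$
$$\Gamma(T)^{-1}\lesssim\rho_{s}(T)^{2}\lesssim\inf_{k\geq k_{0}}k^{p}\delta_{k}^{\pm}(T).$$
Otherwise the same holds with $\Gamma(T)^{-2}$ on the left.
\item[(d)] If in addition $r\geq2$ or $s>3/2,$ then the lower bounds of (c) hold for
$\inf_{t}\|u(t)\|_{H^{s}}^{2},$ for every nonzero $T$-periodic solution $u.$
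\end{enumerate}
\end{theorem}

\begin{pf}
The lower bounds in (c) are trivial if $\Gamma(T)=\infty,$ and otherwise follow from (\ref{reduction}) and
Lemma \ref{SLemma}. The upper bound is Lemma \ref{stokesLemma}. For (d), fix a time $t.$ If
$\|u(t)\|_{H^{s}}\leq\eta,$ then Proposition \ref{aprioriProp} gives $[u]_{s}\lesssim\|u(t)\|_{H^{s}}.$ If
not, the bounds hold because $\Gamma(T)\geq1/\pi.$

Since $T_{1}$ and $T_{2}$ are arbitrary, we have shown that $\Theta_{p}^{\pm}\subseteq E_{s}$ for all $s,$
and that $E_{s}\subseteq\{D_{p}=\infty\}$ when $p>1.$ As $p+r=2(s+r-1),$ parts (a) and (b) follow from
Lemma \ref{upperLemma}, Corollary \ref{thetaCor}, and Lemma \ref{stokesLemma}.
\end{pf}

\section{Examples}\label{section:examples}

The table below gives the conclusions of Theorem \ref{sharpTheorem} for several equations. In the Kawahara
equation we take $\theta\geq0,$ and $\theta=0$ is the fifth-order equation of \cite{AW}. In each case
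$\omega(k)/k$ is strictly monotone for $k\geq1,$ so there are no resonant triples. Part (d) applies for all
$s>s_{*}$ in every row but the last.

\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{lcccc}
Equation & $\omega(k),$ $k>0$ & Space in \cite{AW} & $s_{*}$ & $\dim_{H}E_{s},$ $s>s_{*}$\\ \hline
KdV & $k^{3}$ & $H^{6}$ & $0$ & $2/(s+2)$\\
Kawahara & $k^{5}+\theta k^{3}$ & $H^{6}$ & $-1$ & $3/(s+4)$\\
Seventh-order & $-k^{7}$ & $H^{8}$ & $-2$ & $4/(s+6)$\\
Benjamin-Ono & $k^{2}$ & & $1/2$ & $3/(2s+2)$\\
Whitham & $-\sqrt{k\tanh k}$ & & $5/4$ & $3/(4s-2)$
\end{tabular}
\end{center}

The theorem also applies to explicit periods. Suppose that $r\geq2,$ that $\omega$ is integer-valued, and
that $T/2\pi$ is a quadratic irrational. Then $\delta_{k}(T)\gtrsim k^{-r},$ so we may take $p=r.$ Thus no
nonzero $T$-periodic solution is small in $H^{1}$ at any time.

A solution with mean $\alpha$ becomes, after $\alpha$ is subtracted, a mean-zero solution for the symbol
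$\omega(k)-2\alpha k.$ If $r\geq3,$ this symbol satisfies {\bf(H)} as long as it does not vanish for
$k\neq0.$ The first three rows therefore hold for each such mean, with the same thresholds and dimensions.

\begin{remark}
The mean has to be fixed before the period is chosen. Take any $T,$ a large $k,$ and one of the waves
$U(kx+\nu t)$ from the proof of Lemma \ref{stokesLemma}, with $a$ as small as we like. Then
$\alpha+U(kx+(\nu-2\alpha k)t)$ solves (\ref{kdvType}), and it is $T$-periodic for some
$|\alpha|\leq\pi/(2kT).$ So if the mean may vary, every period admits arbitrarily small nonconstant
solutions. In particular, the uniformity over an interval of means stated in \cite[Lemma 2]{AW} and its
corollaries cannot hold, and we read those results with the mean fixed.
\end{remark}

\section{The KdV and Benjamin-Ono equations}\label{section:kdv}

For $r\geq2,$ the lower bound of Theorem \ref{sharpTheorem}(c) involves the two-sided divisors, while the
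upper bound involves the one-sided divisors. For two integrable equations we can close this gap. Let
$\omega(k)=k^{3}$ or $\omega(k)=k|k|,$ and let $p\geq0.$

We use the following known facts. There are Birkhoff coordinates $(z_{k})_{k\geq1},$ which define a
real-analytic diffeomorphism, taking zero to zero, from the real mean-zero elements of $H^{s}$ onto the
sequences with $\sum k^{2s+1}|z_{k}|^{2}<\infty.$ Along a solution,
$z_{k}(t)=e^{i\nu_{k}t}z_{k}(0),$ where the frequencies $\nu_{k}$ depend only on the actions
$I_{k}=|z_{k}|^{2}.$ In particular,
\begin{equation}\label{actions}
\sum k^{2s+1}I_{k}\lesssim\|u(t)\|_{H^{s}}^{2}
\end{equation}
whenever the right-hand side is small. For KdV, see \cite{kappelerPoschel} and
\cite[Sections 1 and 2]{KMMT}; for Benjamin-Ono, see \cite[Theorem 4 and its addendum]{GKT}.

For the Benjamin-Ono equation, the same source gives
\begin{equation}\label{boFrequencies}
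\nu_{k}=k^{2}-2\sum_{j\geq1}\min(j,k)I_{j}.
\end{equation}
For KdV, Kappeler, Maspero, Molnar, and Topalov proved that $I\mapsto(\nu_{k}-k^{3})_{k\geq1}$ is analytic
from a neighborhood of zero in $\ell^{2}$ to $\ell^{2}.$ It vanishes at zero, and its differential there
is a negative multiple of the identity \cite[Theorem 1]{KMMT}. (Their equation becomes ours when $x,$
$t,$ and $u$ are multiplied by constants.) Thus, for some $\gamma>0$ and all small $I,$
\begin{equation}\label{kdvFrequencies}
\nu_{k}=k^{3}-\gamma I_{k}+\varepsilon_{k},\qquad
\|\varepsilon\|_{\ell^{2}}\lesssim\|I\|_{\ell^{2}}^{2}.
\end{equation}

\begin{theorem}\label{kdvTheorem}
Let $\omega(k)=k^{3}$ and $s\geq-1/2,$ or let $\omega(k)=k|k|$ and $s\geq0.$ For every
$T\in[T_{1},T_{2}],$
$$\rho_{s}(T)^{2}\asymp\inf_{k\geq1}k^{p}\delta_{k}^{+}(T).$$
The lower bound also holds for $\inf_{t}\|u(t)\|_{H^{s}}^{2},$ for every nonzero $T$-periodic solution.
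In particular, $E_{s}=\Theta_{p}^{+}.$
\end{theorem}

\begin{pf}
The upper bound follows from Lemma \ref{stokesLemma}, since
$\delta_{k_{0}k}^{+}\leq k_{0}^{r}\delta_{k}^{+}$ for these symbols. For the lower bound, let $u$ be a
nonzero $T$-periodic solution and fix $t.$ The infimum is at most $2\pi,$ so we may assume that
$\|u(t)\|_{H^{s}}$ is small. We claim that there is a $k$ with
\begin{equation}\label{goodMode}
I_{k}>0,\qquad0<k^{p}(\omega(k)-\nu_{k})\lesssim\sum j^{2s+1}I_{j}.
\end{equation}
For Benjamin-Ono, $p=2s,$ and (\ref{boFrequencies}) shows that the smallest $k$ with $I_{k}>0$ will do.

For KdV, $p=2s+1\geq0,$ so $\|I\|_{\ell^{2}}$ is small by (\ref{actions}). If
$|\varepsilon_{k}|>\gamma I_{k}/2$ for every $k$ with $I_{k}>0,$ then
$\|\varepsilon\|_{\ell^{2}}\geq\gamma\|I\|_{\ell^{2}}/2,$ which contradicts (\ref{kdvFrequencies}). Hence
some $k$ with $I_{k}>0$ satisfies $\gamma I_{k}/2\leq k^{3}-\nu_{k}\leq3\gamma I_{k}/2.$ This gives
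(\ref{goodMode}).

As $z_{k}\neq0,$ periodicity forces $\nu_{k}T\in2\pi\Z.$ The positive number $(\omega(k)-\nu_{k})T$ is
then congruent to $\omega(k)T,$ so it is at least $\delta_{k}^{+}(T).$ The result follows from
(\ref{actions}) and (\ref{goodMode}).
\end{pf}

If $T/2\pi$ is rational, then $\delta_{k}^{+}(T)$ is bounded below. For such periods there are no small
solutions in the spaces of Theorem \ref{kdvTheorem}, although the linearized equation has an
infinite-dimensional space of $T$-periodic solutions. These periods are excluded at the outset in
\cite{AW}.

\section{Discussion}\label{section:discussion}

We have shown that nonexistence for almost every period does not depend on smoothing. What dispersion
determines is how weak a norm can be used. For equations of KdV type, the threshold
$s_{*}=(3-r)/2$ is the index at which the norm of $L^{2}_{t}\dot{H}^{s}_{x}(\R\times\R)$ is invariant
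under the scaling $u\mapsto\mu^{r-1}u(\mu x,\mu^{r}t).$ Since $E_{s}$ is residual for every $s,$ no Sobolev
norm gives nonexistence for all periods.

Two questions remain. First, Theorem \ref{sharpTheorem} gives the measure and the dimension of $E_{s},$ but
we have identified the set itself only for the equations of Section \ref{section:kdv}. For the Kawahara
equation, we do not know whether several interacting modes can produce small solutions when
$\omega(k)T$ approaches $2\pi\Z$ only from the side not reached by traveling waves. Second, when $r<2$ and
$s_{*}<s\leq3/2,$ our lower bound is for the time average of the norm, and we have not proved it at each
individual time.

\end{document}
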